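\documentclass[titlepage,11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newcommand\bbox{\hfill\quad\rule{4pt}{8pt}\bigbreak}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\medskip\noindent(#1) {\it #2}\medskip}
\newcommand{\Str}{\mathcal{S}}
\newcommand{\ov}{\overline}

\title{Infinite tournament minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minors of a digraph are formed by deleting vertices and edges and contracting disjoint strongly-connected subdigraphs. We prove that every countably infinite tournament is a proper minor of itself; this is the analogue for tournaments of Seymour's self-minor conjecture. We also prove that if any one finite digraph is excluded as a minor, the countable tournaments that remain are better-quasi-ordered. This extends both the theorem of Kim and Seymour on finite tournaments and Laver's theorem on countable linear orders.
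\end{abstract}

\section{Introduction}

Much less is known about minors of infinite graphs than about minors of finite ones. Seymour conjectured that every infinite graph is a proper minor of itself, and Thomas conjectured that the countable graphs are well-quasi-ordered by minors. Both statements fail for uncountable graphs \cite{Oporowski,Thomas88}, and for countable graphs both are open. The first is known for graphs with no infinite path \cite{Georgakopoulos}, and the second when a finite planar graph is excluded \cite{Thomas89}. Here we study the same two questions for tournaments, using the minor relation of Kim and Seymour \cite{KS}.

We begin with some definitions. Digraphs may be infinite. They have no loops or parallel edges, but $uv$ and $vu$ may both be edges. Paths are finite and directed. A digraph is {\it semi-complete} if every two vertices are joined by at least one edge, and a {\it tournament} if every two are joined by exactly one. We write $K_t$ and $K_\omega$ for the digraphs with $t$ and with $\aleph_0$ vertices that have all possible edges, and $G|X$ for the subdigraph of $G$ induced on $X$. A non-empty set $X$ is {\it strongly-connected} if $G|X$ is. A {\it model} of $H$ in $G$ is a map $\phi$ defined on $V(H)$ such that:
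\begin{itemize}
\item the {\it branch sets} $\phi(v)$ are pairwise disjoint strongly-connected subsets of $V(G)$, and
\item for each edge $uv$ of $H$, some edge of $G$ goes from $\phi(u)$ to $\phi(v)$.
\end{itemize}
If there is such a model, $H$ is a {\it minor} of $G$. A model is {\it proper} if some vertex of $G$ is in no branch set, or some branch set has more than one vertex; and then $H$ is a {\it proper minor} of $G$. We answer the first question completely.

\begin{thm}\label{self}
Every countably infinite semi-complete digraph is a proper minor of itself.
\end{thm}

A sequence $q_1,q_2,\ldots$ in a quasi-order is {\it bad} if there do not exist $i<j$ with $q_i\le q_j$, and a quasi-order with no bad sequence is a {\it well-quasi-order} or {\it wqo}. Kim and Seymour \cite{KS} proved that the finite semi-complete digraphs form a wqo under minors. (Chudnovsky and Seymour \cite{CS} had earlier treated immersions of finite tournaments.) We show that it is enough for one term of the sequence to be finite.

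\begin{thm}\label{onefinite}
Let $G_1,G_2,\ldots$ be countable semi-complete digraphs, at least one of which is finite. Then there exist $i<j$ such that $G_i$ is a minor of $G_j$.
\end{thm}

This corresponds to the theorem of \cite{Thomas89}, with no restriction like planarity on the finite term. We have not been able to decide whether the finite term can be dispensed with, so the full analogue of Thomas's conjecture remains open.

To prove \ref{onefinite} we use Nash-Williams' stronger notion \cite{NW65}. A quasi-order $Q$ is a {\it better-quasi-order} or {\it bqo} if for every locally constant map $f$ from the space of infinite subsets of $\mathbb{N}$ to $Q$, there exists $X$ with $f(X)\le f(X\setminus\{\min X\})$. A linear order is {\it $\sigma$-scattered} if it is a countable union of suborders none of which contains a copy of the rationals. Every countable order is $\sigma$-scattered. We regard transitive tournaments as linear orders.

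\begin{thm}\label{bqo}
For every $t\ge 1$, the semi-complete digraphs with no $K_t$ minor, in which every induced transitive subtournament is $\sigma$-scattered, form a bqo under minor containment.
\end{thm}

Every bqo is a wqo, and every digraph with $t$ vertices is a minor of $K_t$, so \ref{bqo} implies \ref{onefinite}. For $t=2$ and transitive tournaments, \ref{bqo} is Laver's solution \cite{Laver} of Fra\"{\i}ss\'e's conjecture, and the labelled form of his theorem is used in the proof.

The digraph in \ref{self} may well contain every finite digraph as a minor, so \ref{self} does not follow from \ref{bqo}. It needs a strengthening of the finite theorem. A {\it rooted digraph} is a digraph together with a finite sequence of distinct vertices, its {\it roots}. A model of one rooted digraph in another is {\it rooted} if they have the same number of roots, and for each $i$ the $i$th root of the second lies in the branch set of the $i$th root of the first. Rooted digraphs are always compared by rooted models.

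\begin{thm}\label{rooted}
For every $k\ge 0$, the finite semi-complete digraphs with $k$ roots form a wqo.
\end{thm}

For graphs the corresponding statement is due to Robertson and Seymour \cite{GM23}, and Georgakopoulos \cite{Georgakopoulos} uses a result of this kind to find self-minors, as we do. Roots already appear in \cite{KS}, but only in digraphs of bounded path-width. Without roots, large path-width is the easy case, since it yields a large complete minor. With roots it is the main difficulty, because it may be impossible to attach the roots to that minor.

We use the following standard facts (see \cite{Pequignot}). Finite quasi-orders are bqo. Finite unions and finite products of wqo's are wqo, and the same holds for bqo's. If $Q$ can be mapped into a wqo or bqo by a map $f$ such that $f(p)\le f(q)$ implies $p\le q$, then $Q$ has the same property. We also need the theorems of Higman \cite{Higman} and Laver \cite{Laver}.

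\begin{thm}\label{laver}
Let $Q$ be a quasi-order. For linear orders $I,J$ with elements labelled from $Q$, say $I\le J$ if some order-preserving injection maps each element of $I$ to an element of $J$ with a label at least as large. If $Q$ is a wqo, the finite labelled orders form a wqo. If $Q$ is a bqo, the $\sigma$-scattered labelled orders form a bqo.
\end{thm}

A {\it cut} of a semi-complete digraph is a partition $(L,W,R)$ of its vertex set into possibly empty sets, such that $W$ is finite and no edge goes from $L$ to $R$. Thus every vertex of $R$ has an edge to every vertex of $L$. We call $L,R$ the {\it sides}, $W$ the {\it separator} and $|W|$ the {\it order}. An {\it $s$-triple} consists of three disjoint sets $A,B,C$ of $s$ vertices, with all edges from $A$ to $B$, all edges from $B$ to $C$, and $s$ disjoint edges from $C$ to $A$. It yields a $K_s$ minor. A {\it size function} on a set is an increasing, subadditive, integer-valued function on its subsets that is $0$ on $\emptyset$ and at most $1$ on singletons.

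\begin{thm}\label{FS}
For every $s$ there exists $c$ with the following property. Let $G$ be a finite semi-complete digraph with no $s$-triple, and let $\mu$ be a size function on $V(G)$ with $\mu(V(G))\ge 2m+2c$, where $m\ge1$. Then $G$ has a cut $(L,W,R)$ of order at most $c$ with $\mu(L),\mu(R)\ge m$.
\end{thm}
\Proof
Fradkin and Seymour \cite{FS} proved that the path-width of $G$ is bounded in terms of $s$ (see also \cite[1.4]{KS}). So, for some $c$ depending only on $s$, there are cuts $(L_i,W_i,R_i)$ $(1\le i\le r)$ of order at most $c$, with $L_1=R_r=\emptyset$ and $L_{i+1}\subseteq L_i\cup W_i$ for $i<r$. The first with $\mu(L_i)\ge m$ has $\mu(L_i)<m+c$, and hence $\mu(R_i)\ge m$. This proves \ref{FS}.~\bbox

In section 2 we show how to assemble a model along an infinite chain of cuts, and in section 3 we deduce \ref{bqo}. Sections 4 and 5 contain the proof of \ref{rooted}, and section 6 that of \ref{self}. In section 7 we show that the hypotheses cannot be dropped.

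\section{Windows and strings}

In this section $G$ is semi-complete, $Y$ is a finite sequence of distinct vertices of $G$, and cuts are cuts of $G\setminus Y$. We write a cut $\rho$ as $(L_\rho,W_\rho,R_\rho)$, and denote its order by $|\rho|$. Say $\alpha\le\beta$ if $L_\alpha\subseteq L_\beta$ and $R_\alpha\supseteq R_\beta$. For any two cuts, let $\alpha\wedge\beta$ be the cut with sides $L_\alpha\cap L_\beta$ and $R_\alpha\cup R_\beta$, and let $\alpha\vee\beta$ be the cut with sides $L_\alpha\cup L_\beta$ and $R_\alpha\cap R_\beta$.

If $\alpha\le\beta$, the {\it window} $[\alpha,\beta]$ is the set of vertices of $G\setminus Y$ in neither $L_\alpha$ nor $R_\beta$. It consists of $W_\alpha\cup W_\beta$ and the {\it interior} $R_\alpha\cap L_\beta$.

\begin{thm}\label{cuts}
Let $\alpha,\beta$ be cuts. Then:
\begin{enumerate}
\item $|\alpha\wedge\beta|+|\alpha\vee\beta|=|\alpha|+|\beta|$;
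\item one of $L_\alpha\cap R_\beta$, $R_\alpha\cap L_\beta$ is empty; and
\item if $\alpha\le\beta$ and every cut between them has order at least $n$, there are $n$ disjoint paths from $W_\alpha$ to $W_\beta$ within $[\alpha,\beta]$.
\end{enumerate}
\end{thm}
\Proof
Each vertex contributes equally to the two sides of the equation. A vertex of $L_\alpha\cap R_\beta$ and a vertex of $R_\alpha\cap L_\beta$ could not be adjacent. For the third statement, suppose $S\subseteq[\alpha,\beta]$ is finite and meets all such paths. Let $L$ consist of $L_\alpha$ and the vertices reachable from $W_\alpha\setminus S$ within $[\alpha,\beta]\setminus S$. Then $L$ and $S$ are the left side and separator of a cut between $\alpha$ and $\beta$, so $|S|\ge n$, and Menger's theorem applies. This proves \ref{cuts}.~\bbox

We also regard a window as the rooted digraph $G|(Y\cup[\alpha,\beta])$, with root set $Y\cup W_\alpha\cup W_\beta$. We shall not usually specify the order of the roots. This is harmless: if a class with boundedly many roots is a wqo or bqo, then so is the class obtained by reordering the roots in all ways, being a finite union of copies of subclasses.

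A {\it splitter} of $N\subseteq V(G)$ is a vertex outside $N$ with both an in-neighbour and an out-neighbour in $N$. Let $\partial N$ be the set of splitters, and $\ov N=N\cup\partial N$. If $N\ne\emptyset$, a vertex outside $\ov N$ is {\it left of} $N$ if it has no out-neighbour in $N$, and {\it right of} $N$ if it has no in-neighbour in $N$. Every splitter of the interior of a window is a root of the window.

\begin{thm}\label{glue}
Let $\mathcal A,\mathcal B$ be classes of rooted semi-complete digraphs, and let $c$ be an integer. Suppose the vertex set of each $D\in\mathcal B$ can be partitioned into sets $X,N_1,\ldots,N_r$, with $|X|,r\le c$, such that:
\begin{itemize}
\item $X$ contains the roots of $D$, and
\item for each $j$ there exists $X_j$ with $\partial N_j\subseteq X_j\subseteq X$ such that $D|(N_j\cup X_j)$, rooted at $X_j$, belongs to $\mathcal A$.
\end{itemize}
If $\mathcal A$ is a wqo, or a bqo, then so is $\mathcal B$.
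\end{thm}
\Proof
All edges between $N_j$ and a vertex of $X\setminus X_j$ have the same direction. So do all edges between $N_i$ and $N_j$, since neither set contains a splitter of the other. Number $X$, and let the {\it type} of $D$ record these directions, $D|X$, the roots, the sequences $X_j$, and which sets $N_j$ are empty. There are only finitely many types.

Suppose $D,D'$ have the same type, and for each $j$ there is a rooted model $\phi_j$ of the $j$th part of $D$ in the $j$th part of $D'$. For $v\in N_j$ let $\phi(v)=\phi_j(v)$; this is a subset of $N_j'$. For $x\in X$ let $\phi(x)$ consist of the corresponding vertex of $X'$ and all the sets $\phi_j(x)$ with $x\in X_j$. Then $\phi$ is a rooted model of $D$ in $D'$. This proves \ref{glue}.~\bbox

Every non-empty chain $\Str$ of cuts of order at most $n$ has a supremum, with sides $\bigcup L_\rho$ and $\bigcap R_\rho$, and an infimum, with sides $\bigcap L_\rho$ and $\bigcup R_\rho$. Both have order at most $n$; for instance, each vertex in the separator of the supremum belongs to $W_\rho$ for all sufficiently large $\rho\in\Str$. A {\it string of order $n$} is a chain $\Str$ of at least two cuts, all of order $n$, such that:
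\begin{itemize}
\item every cut between two members of $\Str$ has order at least $n$, and
\item every such cut of order $n$ that is comparable with all members of $\Str$ belongs to $\Str$.
\end{itemize}
Its {\it span} is the window $[\inf\Str,\sup\Str]$, and its {\it links} are the windows $[\rho,\rho']$ where $\rho<\rho'$ are consecutive in $\Str$. The links are linearly ordered. A link is a {\it break} if $W_\rho\ne W_{\rho'}$. A vertex {\it starts} at this link if it belongs to $R_\rho\setminus R_{\rho'}$, and {\it ends} there if it belongs to $L_{\rho'}\setminus L_\rho$. Strings take the place of the linked path-decompositions of \cite{KS}.

\begin{thm}\label{links}
Let $\Str$ be a string. A vertex that is in $R_\rho$ for some but not all $\rho\in\Str$ starts at some link, and a vertex that is in $L_\rho$ for some but not all $\rho\in\Str$ ends at some link. For each vertex of the span, the links containing it form a non-empty interval. There are only finitely many breaks between any two members of $\Str$.
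\end{thm}
\Proof
Let $\Str_1=\{\rho\in\Str:v\in R_\rho\}$ and $\Str_2=\Str\setminus\Str_1$, and suppose both are non-empty. By the definition of a string, $\sup\Str_1$ and $\inf\Str_2$ belong to $\Str$. The first has $v$ in its right side and the second does not, so they are consecutive, and $v$ starts at this link. The argument for $L_\rho$ is the same. In particular there is at least one link. A vertex of the span that neither starts nor ends lies in every separator, and so in every link. Since $v\in[\rho,\rho']$ just when $v\notin L_\rho\cup R_{\rho'}$, the links containing $v$ form an interval.

By \ref{cuts}, the separators of two members of $\Str$ are joined by $n$ disjoint paths, where $n$ is the order of $\Str$. Every intermediate separator meets each of these paths, and so is included in their finite union. At each intermediate break some vertex of this union ends, and no vertex ends twice. This proves \ref{links}.~\bbox

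In each link $[\rho,\rho']$ choose $n$ disjoint paths from $W_\rho$ to $W_{\rho'}$; they are single vertices unless the link is a break. By \ref{links}, these paths concatenate to form $n$ disjoint {\it tracks} (finite or infinite paths), each meeting every separator of $\Str$ exactly once. Number the tracks, and let $w_i(\rho)$ be the vertex of track $i$ in $W_\rho$. A link $[\rho,\rho']$ is an {\it $i$-break} if $w_i(\rho)\ne w_i(\rho')$. The roots of the span are $Y$ and the first and last vertices of the tracks, where these exist.

The {\it label} of a link $[\rho,\rho']$ consists of the link itself, with its roots listed in the order $Y,w_1(\rho),\ldots,w_n(\rho),w_1(\rho'),\ldots,w_n(\rho')$ (omitting repeats), and the following data for each $i$:
\begin{itemize}
\item whether it is an $i$-break, whether there is an earlier $i$-break, and whether there is a later one;
\item the parity of the number of $i$-breaks between $\rho$ and some fixed member of $\Str$.
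\end{itemize}
One label is at most another if they have the same $n$, $|Y|$ and data, and the first link has a rooted model in the second. (A similar modular counter is used, for another purpose, in \cite{BPP}.)

\begin{thm}\label{string}
Let $\Str,\Str'$ be strings, possibly in different digraphs. Let $f$ be an order-preserving injection from the links of $\Str$ to those of $\Str'$, such that the label of $\ell$ is at most that of $f(\ell)$ for every link $\ell$. Then the span of $\Str$ has a rooted model in the span of $\Str'$, the roots being listed according to the tracks. If $\Str=\Str'$ and $f$ is not surjective, this model is proper.
\end{thm}
\Proof
Let $\phi_\ell$ be a rooted model of $\ell$ in $f(\ell)$. For $v$ in $Y$ or in the span of $\Str$, let $\phi(v)$ be the union of $\phi_\ell(v)$ over all links containing $v$ (for $v\in Y$, over all links), with the following addition. Suppose $v$ lies in some separator, on track $i$ say, and starts at $\ell^-$ and ends at $\ell^+$. Then $\ell^-,\ell^+$ are consecutive $i$-breaks. We add to $\phi(v)$ the part $T(v)$ of track $i$ of $\Str'$ from the right separator of $f(\ell^-)$ to the left separator of $f(\ell^+)$.

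\step{1}{Each $\phi(v)$ is strongly-connected.}

This is clear if $v\in Y$ or $v$ is in no separator. Suppose $v$ lies in a separator, on track $i$. If $v$ does not start, then no link containing $v$ has an earlier $i$-break, and so every $\phi_\ell(v)$ contains the first vertex of track $i$ of $\Str'$. The case when $v$ does not end is similar. Otherwise every $\phi_\ell(v)$ meets $T(v)$. By the parities, an even number of $i$-breaks lie strictly between $f(\ell^-)$ and $f(\ell^+)$. If there are none, $T(v)$ has one vertex. If there are at least two, the cut just after the first of them has the first vertex of $T(v)$ in its left side and the last in its right side. So there is an edge from the last to the first, and $T(v)$ is strongly-connected. This proves (1).

\step{2}{The sets $\phi(v)$ are pairwise disjoint.}

Let $\ell<\ell'$, and suppose $z\in\phi_\ell(u)\cap\phi_{\ell'}(v)$. If $z$ is in the sequence corresponding to $Y$, then $u=v$. If not, $z$ lies in the right separator of $f(\ell)$ and the left separator of $f(\ell')$, on track $i$ say. Then there is no $i$-break strictly between $f(\ell)$ and $f(\ell')$, and so none strictly between $\ell$ and $\ell'$. Since the models are rooted, $u=v$. Next, $T(v)$ meets $f(\ell)$ only if $\ell^-\le\ell\le\ell^+$, and then only in the root corresponding to $v$. Finally, two paths $T(u),T(v)$ on the same track are separated by the image of a break of that track. This proves (2).

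\medskip
Every edge within a link is represented in the image of that link. If $u,v$ are in no common link, we may assume that $u$ ends at some link $\ell$ and $v$ starts at a later link $\ell'$. Then $vu$ is the only edge between them. The cut at the right end of $f(\ell)$ has $\phi_\ell(u)$ in its left side and $\phi_{\ell'}(v)$ in its right side, so this edge is represented too. Thus $\phi$ is a model.

If track $i$ of $\Str$ has a first vertex, the labels show that track $i$ of $\Str'$ has one, in the corresponding branch set. If it has none, there is an infinite descending sequence of $i$-breaks, and the same holds in $\Str'$. Last vertices behave likewise, and a track is a single vertex in one string just when it is in the other. So $\phi$ is rooted.

Finally, let $\Str=\Str'$, and suppose a link $\ell_0$ is not in the image of $f$. If $\ell_0$ is not a break, its interior is non-empty and meets no branch set. Suppose it is an $i$-break. If there is a first $i$-break then $f$ fixes it, and if not then there are arbitrarily early images of $i$-breaks. So the image of some $i$-break precedes $\ell_0$, and similarly one follows it. Hence some $T(v)$ passes through $\ell_0$, and has more than one vertex. This proves \ref{string}.~\bbox

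We say a window $[\alpha,\beta]$ {\it decomposes} into a class $\mathcal A$ if it belongs to $\mathcal A$, or there is a chain $\Str$ of cuts between $\alpha$ and $\beta$, either a single cut or a string, such that $[\alpha,\inf\Str]$, $[\sup\Str,\beta]$ and all links of $\Str$ belong to $\mathcal A$. Applying \ref{laver} and \ref{string} to the spans, and then \ref{glue}, we obtain:

\begin{thm}\label{decompose}
Let $\mathcal A$ be a class of windows with boundedly many roots, and let $\mathcal B$ be a class of windows that decompose into $\mathcal A$. If $\mathcal A$ is a wqo and all the windows are finite, then $\mathcal B$ is a wqo. If $\mathcal A$ is a bqo and the links of each string used are in $\sigma$-scattered order, then $\mathcal B$ is a bqo.
\end{thm}

\section{Excluding a finite minor}

In this section $Y$ is empty. A cut $(L,W,R)$ is {\it left-full} if there are $|W|$ disjoint edges from $L$ to $W$, {\it right-full} if there are $|W|$ disjoint edges from $W$ to $R$, and {\it full} if both hold. A full cut of order $n$ gives $n$ disjoint directed triangles, each meeting both $L$ and $R$, and these form a $K_n$ minor. Note that the supremum of a chain of full cuts of bounded order is left-full, and the infimum is right-full.

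\begin{thm}\label{hall}
Let $\alpha\le\rho\le\beta$, where $\alpha$ is left-full, $\beta$ is right-full, and $\rho$ is not full. Then there is a cut $\rho'$ between $\alpha$ and $\beta$ with $|\rho'|<|\rho|$, such that $L_\rho\setminus L_{\rho'}$ and $R_\rho\setminus R_{\rho'}$ each have fewer than $|\rho|$ vertices.
\end{thm}
\Proof
By symmetry we may assume that $\rho$ is not left-full. Since $W_\rho\cap W_\alpha$ can be matched from $L_\alpha$, the set $W_\rho\setminus W_\alpha$ cannot be matched from $L_\rho\setminus L_\alpha$. By Hall's theorem there exists $S\subseteq W_\rho\setminus W_\alpha$ whose set $N$ of in-neighbours in $L_\rho\setminus L_\alpha$ has $|N|<|S|$. Since $S\subseteq R_\alpha$, it has no in-neighbours in $L_\alpha$. So we may take
$$\rho'=(L_\rho\setminus N,\ (W_\rho\setminus S)\cup N,\ R_\rho\cup S).$$
This proves \ref{hall}.~\bbox

Fix $t$, and consider the digraphs described in \ref{bqo}. For $0\le n\le t$, let $\mathcal W_n$ be the class of their windows $[\alpha,\beta]$ such that:
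\begin{itemize}
\item $\alpha$ is left-full, $\beta$ is right-full, and both have order less than $t$, and
\item no full cut strictly between $\alpha$ and $\beta$ has order less than $n$.
\end{itemize}

\begin{thm}\label{atom}
The members of $\mathcal W_t$ have a bounded number of vertices.
\end{thm}
\Proof
Let $c$ satisfy \ref{FS} with $s=t$, and let $m=(c+2t)^2+1$. Suppose the interior $Q$ of some $[\alpha,\beta]\in\mathcal W_t$ includes a set $U$ of $2m+2c$ vertices. By \ref{FS}, for each finite $Z$ with $U\subseteq Z\subseteq Q$, the digraph $G|Z$ has a cut of order at most $c$ with at least $m$ vertices of $U$ in each side. By compactness, so does $G|Q$. Adding $L_\alpha$, $W_\alpha\cup W_\beta$ and $R_\beta$ to its three parts, we obtain a cut $\rho$ between $\alpha$ and $\beta$ with more than $|\rho|^2$ vertices of $Q$ in each side. A cut with this property and of minimum order is full, by \ref{hall}. So its order is less than $t$, a contradiction. This proves \ref{atom}.~\bbox

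\noindent{\bf Proof of \ref{bqo}.\ \ }
Each digraph in question is a window in $\mathcal W_0$, between two cuts of order zero. By \ref{atom}, $\mathcal W_t$ is a bqo. So it suffices to show that for $n<t$, if $\mathcal W_{n+1}$ is a bqo then so is $\mathcal W_n$.

Let $[\alpha,\beta]\in\mathcal W_n$, and by Zorn's lemma choose a maximal chain $\Str$ of full cuts of order $n$ strictly between $\alpha$ and $\beta$. If $\Str$ is empty then $[\alpha,\beta]\in\mathcal W_{n+1}$. Otherwise $[\alpha,\inf\Str]$ and $[\sup\Str,\beta]$ belong to $\mathcal W_{n+1}$. Suppose $|\Str|\ge2$. By \ref{hall}, every cut of minimum order between two members of $\Str$ is full, and so has order $n$. It follows that $\Str$ is a string, and its links belong to $\mathcal W_{n+1}$.

There are only countably many breaks, by \ref{links}. Every other link has non-empty interior, and one vertex from each of these interiors gives an induced transitive tournament, ordered like those links or in reverse. So the order of the links is $\sigma$-scattered, and \ref{decompose} applies. This proves \ref{bqo}.~\bbox

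\section{Tight pieces}

In this section and the next, all digraphs are finite and semi-complete. Fix $k\ge1$, and let $G$ have a sequence $Y$ of $k$ roots. A {\it piece} is a non-empty subset $N$ of $V(G)\setminus Y$, and $G\langle N\rangle$ denotes $G|\ov N$ rooted at $\partial N$. A piece $N$ is:
\begin{itemize}
\item {\it small} if $N\ne V(G)\setminus Y$ and $|\partial N|\le k$;
\item {\it tight} if it is small and every piece including $N$ has at least $k$ splitters.
\end{itemize}
Our plan is to arrange that small pieces are well-quasi-ordered, and then to find a part of $G$ that cannot be covered by a few of them. The first inequality below is known from the theory of modular decomposition \cite{BHLM}.

\begin{thm}\label{submod}
Let $M,N$ be pieces.
\begin{enumerate}
\item If $M\cap N\ne\emptyset$, then $|\partial(M\cap N)|+|\partial(M\cup N)|\le|\partial M|+|\partial N|$.
\item Suppose $M'=M\setminus\ov N$ and $N'=N\setminus\ov M$ are non-empty. Then $\partial M'\cup\partial N'\subseteq\partial M\cup\partial N$, and $|\partial M'|+|\partial N'|\le|\partial M|+|\partial N|$. Moreover, $M'=M$ if and only if $N'=N$.
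\end{enumerate}
\end{thm}
\Proof
A splitter of $M\cap N$ is a splitter of each of $M,N$ that does not contain it. A splitter of $M\cup N$ lies in neither, and is a splitter of at least one, since they intersect. The first statement follows.

For the second, no vertex of $M'$ is a splitter of $N$. They are all on the same side of $N$, because a vertex of $N'$ is not a splitter of $M$. So no vertex of $N$ is a splitter of $M'$, and hence
$$\partial M'\subseteq(\partial M\setminus N)\cup(\partial N\cap M),\qquad
\partial N'\subseteq(\partial N\setminus M)\cup(\partial M\cap N),$$
the second by symmetry. This gives the inclusion and the inequality. If $M'=M$ then $N$ is disjoint from $M$ and from $\partial M'=\partial M$, so $N'=N$; and conversely. This proves \ref{submod}.~\bbox

Let $T\subseteq V(G)$, and suppose every vertex outside $T$ has been declared to be {\it left} or {\it right}. Define $G^*$ on $V(G)$ by making $vw$ an edge if $v\notin T$ and either $v$ is left and $vw\in E(G)$, or $v$ is right and $wv\in E(G)$.

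\begin{thm}\label{aux}
If $S$ meets every path of $G^*$ from $Y$ to $T$, there is a set $M$ with $T\setminus S\subseteq M\subseteq V(G)\setminus(Y\cup S)$ and $\partial M\subseteq S$.
\end{thm}
\Proof
Let $M$ be the set of vertices outside $S$ that cannot be reached from $Y\setminus S$ in $G^*\setminus S$. A reachable left vertex has no out-neighbour in $M$, and a reachable right vertex has no in-neighbour in $M$. This proves \ref{aux}.~\bbox

If $N$ is tight, $G\langle N\rangle$ need not be a rooted minor of $G$, since the paths given by Menger's theorem need not be strongly-connected. The next result is a substitute.

\begin{thm}\label{nested}
There exists $r$, depending only on $k$, with the following property. If $N_1\supseteq\cdots\supseteq N_r$, where $N_1=V(G)\setminus Y$ and the others are tight, then there exist $a<b$ such that $G\langle N_b\rangle$, with its roots in some order, has a rooted model in $G\langle N_a\rangle$.
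\end{thm}
\Proof
Let $T=\ov{N_r}$, and declare each other vertex left or right according to its side of $N_r$. No edge of $G^*$ has head in $N_r$. So by \ref{aux} and the tightness of $N_r$, there are $k$ disjoint paths of $G^*$ from $Y$ to $\partial N_r$. No edge of $G^*$ goes from outside $\ov{N_a}$ into $N_a$, and $|\partial N_a|=k$. Hence each of our paths $P$ meets $\partial N_a$ in exactly one vertex $p_a$, its earlier vertices are outside $\ov{N_a}$, and its later vertices are in $N_a$.

For $a<b$, give $P$ colour 0 if $p_a=p_b$. Otherwise give it colour 1 if its vertices from $p_a$ up to but excluding $p_b$ are all left or all right, and colour 2 if not. By Ramsey's theorem, if $r$ is large there exist $a<d<b$ such that each path receives the same colour for all three pairs.

We claim that the part of $P$ from $p_a$ to $p_b$ includes a strongly-connected set containing both these vertices. This is trivial for colour 0. Otherwise $p_b\in N_d$, and the vertices before $p_d$ are outside $\ov{N_d}$. By symmetry assume that $p_a$ is left; then $p_bp_a\in E(G)$. For colour 1, the whole part is a path of $G$, and this edge closes it to a cycle. For colour 2, the first right vertex $v$ after $p_a$ precedes $p_d$. The part from $p_a$ to $v$ is a path of $G$, and the edges $vp_b$ and $p_bp_a$ close it to a cycle. These $k$ sets, with the singletons of $N_b$, form the model. This proves \ref{nested}.~\bbox

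We now apply the minimal bad sequence argument of Nash-Williams \cite{NW63} several times in succession, in the spirit of \cite{GM4}. For a class or sequence $\mathcal B$ of digraphs with $k$ roots, let $\mathcal B'$ be the class of all $G\langle N\rangle$ with $G\in\mathcal B$ and $N$ tight, with the roots in any order.

\begin{thm}\label{minimal}
If \ref{rooted} fails for $k$, there is a bad sequence $\mathcal B$ such that $\mathcal B'$ is a wqo.
\end{thm}
\Proof
Suppose not. If $N$ is tight in $G$ and $M$ is tight in $G\langle N\rangle$, then $M$ is tight in $G$; for if a piece $X$ includes $M$, then $X\cap N$ and $X\cup N$ have at least $k$ splitters each, and so does $X$, by \ref{submod}. Thus $\mathcal B''\subseteq\mathcal B'$ always.

Let $\mathcal C_1$ be the class of all digraphs with $k$ roots. For $a=1,\ldots,r$ in turn, with $r$ as in \ref{nested}, choose a bad sequence $\mathcal B_a=(G_1,G_2,\ldots)$ in $\mathcal C_a$, each term having as few vertices as possible given the earlier terms; and let $\mathcal C_{a+1}=\mathcal B_a'$. Note that $\mathcal B_a'\subseteq\mathcal C_a$.

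\step{1}{The digraphs $G_i\langle N\rangle\in\mathcal B_a'$ that have a rooted model in $G_i$ form a wqo.}

Suppose $H_1,H_2,\ldots$ is a bad sequence of them, where $H_j$ comes from $G_{i_j}$. Discarding some initial terms, we may assume $i_1\le i_j$ for all $j$. Then $G_1,\ldots,G_{i_1-1},H_1,H_2,\ldots$ is a bad sequence in $\mathcal C_a$, and $H_1$ has fewer vertices than $G_{i_1}$, a contradiction. This proves (1).

\medskip
Each term of $\mathcal B_r$ arises from some $G\in\mathcal B_1$ and pieces $N_1\supseteq\cdots\supseteq N_r$ as in \ref{nested}, where $G\langle N_a\rangle\in\mathcal B_a$ for each $a$. For infinitely many terms, \ref{nested} gives the same pair $a<b$. These involve infinitely many terms of $\mathcal B_b$, since each has only finitely many pieces. Up to reordering roots, they all belong to the wqo of (1), which is impossible since $\mathcal B_b$ is bad. This proves \ref{minimal}.~\bbox

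For the rest of this section, assume that \ref{rooted} holds for fewer than $k$ roots and fails for $k$, and fix $\mathcal B$ as in \ref{minimal}. By \ref{glue}, only finitely many terms of $\mathcal B$ have a root that is not a splitter of $V(G)\setminus Y$; we discard them. Consequently every piece with fewer than $k$ splitters is small.

For $X\subseteq V(G)\setminus Y$, let $\mu(X)$ be the least number of small pieces and singletons whose union includes $X$. This is a size function. A set $Q$ is {\it tame} if $|\partial(N\cap Q)|\le|\partial N|$ for every small piece $N$ meeting $Q$.

\begin{thm}\label{cover}
Let $c$ be an integer. The windows $[\alpha,\beta]$ in terms of $\mathcal B$ that have $|\alpha|,|\beta|\le c$, and whose interior $Q$ is tame and satisfies $\mu(Q)\le c$, form a wqo.
\end{thm}
\Proof
We maintain a list of at most $c$ small pieces included in $Q$, and a set $X$ containing all their splitters, such that the pieces and $X$ together cover $Q$. By tameness we can start with $|X|\le c+ck$. Repeat the following operations while possible.
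\begin{itemize}
\item Suppose a listed piece has $k$ splitters and is not tight. It is included in a piece $N$ with fewer splitters. Replace it by $N\cap Q$, which has fewer than $k$ splitters by tameness, and add these to $X$.
\item Suppose $M,N$ are two listed pieces with $M\cap\ov N\ne\emptyset$. If $M\subseteq\ov N$ discard $M$, and otherwise if $N\subseteq\ov M$ discard $N$. In the remaining case, by \ref{submod}, we can replace $M$ by $M\setminus\ov N$, or $N$ by $N\setminus\ov M$, without increasing its number of splitters or changing $X$.
\end{itemize}
The first operation occurs at most $c$ times, and the second reduces the total size of the listed pieces. So the process stops, with $|X|\le c+2ck$. Now the listed pieces are disjoint, and none contains a splitter of another. Each is tight or has fewer than $k$ splitters, and so they all come from one wqo. The result follows from \ref{glue}. This proves \ref{cover}.~\bbox

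The set $Q$ in the next result plays the part of a tangle \cite{GM10}.

\begin{thm}\label{tangle}
For every $m$ there exists $g$ such that the following holds for every $h$. Some term $G$ of $\mathcal B$, not the first, has a set $Q\subseteq V(G)\setminus Y$ with $\mu(Q)\ge h$, such that every cut of $G\setminus Y$ of order at most $m$ has a side $X$ with $\mu(X\cap Q)<g$.
\end{thm}
\Proof
Let $g(n)=1+n(m+k+1)$; we shall take $g=g(m)$. A cut $\rho$ is {\it balanced} for $Q$ if $\mu(L_\rho\cap Q),\mu(R_\rho\cap Q)\ge g(|\rho|)$. For $0\le n\le m+1$, an {\it $n$-window} is a window $[\alpha,\beta]$ in a term of $\mathcal B$, with $|\alpha|,|\beta|\le m$, whose interior $Q$ satisfies the following:
\begin{itemize}
\item[(a)] $Q$ is tame;
\item[(b)] for every cut of order at most $m$ whose sides both meet $Q$, there is a cut between $\alpha$ and $\beta$, of no greater order, that induces the same partition of $Q$;
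\item[(c)] no cut of order less than $n$ is balanced for $Q$.
\end{itemize}
Every term of $\mathcal B$ is a $0$-window. We show that for $n\le m$, every $n$-window decomposes into $(n+1)$-windows.

Let $[\alpha,\beta]$ be an $n$-window with interior $Q$. Choose a maximal chain $\Str$ of cuts of order $n$ between $\alpha$ and $\beta$ that are balanced for $Q$. A cut of order at most $n$ between two members of $\Str$ is also balanced, so $\Str$ is a string if $|\Str|\ge 2$. Let $\alpha'\le\beta'$ be consecutive in $\Str\cup\{\alpha,\beta\}$, and let $Q'$ be the interior of $[\alpha',\beta']$.

\step{1}{$Q'$ is tame.}

By (a) and symmetry, it suffices to show that if $N\subseteq Q$ is small, $(L,W,R)\in\Str$, and $N\cap L\ne\emptyset$, then $|\partial(N\cap L)|\le|\partial N|$. Every vertex of $R\setminus\ov N$ is right of $N$, since it has an edge to $N\cap L$. So
$$(L\cup N,\ (W\setminus N)\cup(R\cap\partial N),\ R\setminus\ov N)$$
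is a cut. In passing to it, the value of $\mu(R\cap Q)$ drops by at most $k+1$. If its order were less than $n$ it would be balanced, contrary to (c). Hence $|W\cap N|\le|R\cap\partial N|$. Every splitter of $N\cap L$ belongs to $\partial N\setminus R$ or to $W\cap N$, and so there are at most $|\partial N|$ of them. This proves (1).

\step{2}{$[\alpha',\beta']$ satisfies (b).}

Let $|\rho|\le m$, where both sides of $\rho$ meet $Q'$. By (b) for $Q$ we may assume $\alpha\le\rho\le\beta$. Suppose $\alpha'\in\Str$. Since $L_\rho$ meets $R_{\alpha'}$, \ref{cuts} gives $L_{\alpha'}\cap R_\rho=\emptyset$. So the sides of $\rho\wedge\alpha'$ include $L_{\alpha'}\setminus W_\rho$ and $R_{\alpha'}$ respectively. Since $g(n)-m\ge g(n-1)$, (c) implies that $|\rho\wedge\alpha'|\ge n$, and therefore $|\rho\vee\alpha'|\le|\rho|$. Replace $\rho$ by $\rho\vee\alpha'$. Similarly, if $\beta'\in\Str$ we may then replace $\rho$ by $\rho\wedge\beta'$. Neither change affects the partition of $Q'$. This proves (2).

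\medskip
If a cut of order at most $n$ were balanced for $Q'$, then by (2) there would be one strictly between $\alpha'$ and $\beta'$. It would be balanced for $Q$, contrary to (c) or to the maximality of $\Str$. So $[\alpha',\beta']$ is an $(n+1)$-window, as required.

The $0$-windows do not form a wqo, so by \ref{decompose} nor do the $(m+1)$-windows. By \ref{cover}, their interiors have arbitrarily large values of $\mu$. This proves \ref{tangle}.~\bbox

\section{Rungs, and the rooted theorem}

Let $B\subseteq T\subseteq V(G)\setminus Y$. A {\it rung} for $(B,T)$ is an edge $xy$ of $G\setminus(T\cup Y)$ such that, for every $b\in B$:
\begin{itemize}
\item $bx$ and $yb$ are edges, and
\item every vertex of $T\setminus\{b\}$ has an in-neighbour and an out-neighbour in the triangle $\{b,x,y\}$.
\end{itemize}
Any $t$ disjoint rungs, with $t$ vertices of $B$, give $t$ triangles that form a $K_t$ minor. The next result attaches the roots to such a minor. It is not enough to link the roots to $T$, because two of the paths might be the rails of a ladder containing all the rungs.

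\begin{thm}\label{rungs}
Let $t\ge k$, and let every root be a splitter of $V(G)\setminus Y$. Suppose that $|B|\ge 6t$, that there are $(k+1)^2(t+2)$ disjoint rungs for $(B,T)$, and that no small piece contains all but at most $k$ vertices of $T$. Then $K_t$, with $k$ roots, has a rooted model in $G$.
\end{thm}
\Proof
Declare the tails of the given rungs to be left and their heads to be right. Declare the other vertices outside $T$ left or right in such a way that every left vertex has at least $3t$ in-neighbours in $B$, and every right vertex has at least $3t$ out-neighbours in $B$. The two ends of each rung are adjacent both ways in $G^*$. A path of $G^*$ is {\it useful} if it starts at a root, and either ends in $T$ or contains both a left and a right vertex.

\step{1}{There are $k$ disjoint useful paths and $t$ rungs disjoint from them.}

By \ref{aux}, no set of fewer than $k$ vertices meets all paths of $G^*$ from $Y$ to $T$, and nor does any set of $k$ vertices that contains a non-root; for in either case the piece $M$ would be small. Take $k$ disjoint paths of $G^*$ from $Y$ to $T$. Each rung meets at most two of them, so there is a set $\mathcal R$ of $t+2$ rungs that all meet exactly the same paths. We may assume that some path $P$ meets them. Let $v$ be the first vertex of $P$ on a rung in $\mathcal R$, let $v'$ be the other end of that rung, and let $P_0$ be the part of $P$ up to $v$. If no other path meets these rungs, replace $P$ by $P_0$ extended to $v'$, and we are done.

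Otherwise every rung in $\mathcal R$ has one end in $P$ and the other in a second path $P'$. Let $T'$ consist of $T$, $v$, and the ends of the other rungs in $\mathcal R$. Then $P_0$ and the paths other than $P,P'$ are $k-1$ disjoint paths of $G^*\setminus v'$ from $Y$ to $T'$, each meeting $T'$ only in its last vertex. No $k-1$ vertices separate $Y$ from $T'$ in $G^*\setminus v'$, because $v'$ is not a root. By the augmenting form of Menger's theorem \cite{Perfect}, there are $k$ such paths whose last vertices include the previous $k-1$. Extend the path ending at $v$ to $v'$. If the new last vertex is on a rung of $\mathcal R$, extend that path to the other end of its rung. All the paths are now useful, and at least $t$ rungs of $\mathcal R$ avoid them. This proves (1).

\medskip
Consider one of these paths, starting at a root $z$, and suppose $z$ is left. Its part up to the first vertex $v$ that is right or in $T$ is a path of $G$. Prefix an in-neighbour of $z$ in $B$, and if $v\notin T$ append an out-neighbour of $v$ in $B$. This gives a path of $G$ through $z$ with both ends in $T$. If $z$ is right, argue in the same way with directions reversed. At most $3k$ vertices of $B$ are involved in all, so we can make these $k$ paths disjoint. Now extend the $t$ rungs of (1) to disjoint triangles, using further vertices of $B$, and add each of the $k$ paths to a different triangle. The resulting sets are strongly-connected, and form the required model. This proves \ref{rungs}.~\bbox

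\noindent{\bf Proof of \ref{rooted}.\ \ }
We use induction on $k$; the case $k=0$ is the theorem of \cite{KS}. Suppose the result first fails for $k$, and let $\mathcal B$ and $\mu$ be as in section 4. Let the first term of $\mathcal B$ have $t$ vertices. It suffices to find a rooted model of $K_t$ in a later term. Define
$$p=(k+1)^2(t+2),\quad q=2^{p+k+1},\quad m_1=2q+k,\quad s_0=6t+m_1,\quad s=s_0+k^2+k.$$
Let $c$ satisfy \ref{FS} for $s$, and let $m=2m_1+c$. Take $g$, $G$ and $Q$ as in \ref{tangle}, with $h=4g+2m$. Call a set $X$ {\it light} if $\mu(X\cap Q)<g$. Thus every cut of order at most $m$ has a light side.

Among the cuts of order at most $m_1$, choose $\alpha$ with $L_\alpha$ light and as large as possible, and $\beta$ with $R_\beta$ light and as large as possible. Let $Z=R_\alpha\cap L_\beta$. Then $\mu(Z\cap Q)\ge 2g+2c$. In particular $Z\ne\emptyset$, and so $L_\alpha\cap R_\beta=\emptyset$.

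\step{1}{$G|Z$ has an $s$-triple.}

If not, by \ref{FS} it has a cut $(L,W,R)$ of order at most $c$ with neither side light. But then
$$\big((L_\alpha\setminus W_\beta)\cup L,\ W_\alpha\cup W\cup W_\beta,\ (R_\beta\setminus W_\alpha)\cup R\big)$$
is a cut of $G\setminus Y$ of order at most $m$ with neither side light. This proves (1).

\medskip
Let $(A,B,C)$ be this triple. Its $s$ disjoint edges from $C$ to $A$ are rungs for $(B,B)$. By \ref{rungs} we may assume that some small piece contains at least $s_0+k^2$ vertices of $B$. Choose $j\ge0$ minimum such that some small piece $N_0$, with at most $j$ splitters, contains at least $s_0+kj$ vertices of $B$. Let $N$ be a largest small piece including $N_0$. Say an edge of $G\setminus Y$ {\it passes over} $N$ if its tail is left of $N$ and its head is right of $N$.

\step{2}{There are $q$ disjoint edges passing over $N$.}

If not, some set $X$ of fewer than $2q$ vertices, disjoint from $\ov N\cup Y$, meets all such edges. Let $W=X\cup(\partial N\setminus Y)$, and let $L,R$ be the sets of vertices outside $X\cup Y$ that are left and right of $N$ respectively. Then $(L\cup N,W,R)$ and $(L,W,N\cup R)$ are cuts of order at most $m_1$. Now $N$ contains more than $m_1$ vertices of $Z\subseteq R_\alpha$. So $L_\alpha\cap R=\emptyset$ by \ref{cuts}, and $|L\cup N|>|L_\alpha|$. By the choice of $\alpha$, the set $L\cup N$ is not light, and so $R$ is light. Similarly $L$ is light. But then $\mu(Q)\le 2g+m_1+1<h$, a contradiction. This proves (2).

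\medskip
From the choice of $q$, we can select edges $x_iy_i$ $(1\le i\le p+k+1)$ among those of (2) such that $x_ix_{i'}\in E(G)$ whenever $i<i'$. Let $T=N\cup\{x_1,\ldots,x_{k+1}\}$. The last $p$ of these edges are rungs for $(N,T)$.

Suppose a small piece $M$ contains all but at most $k$ vertices of $T$. Then $|M|>|N|$. Also $M\cap N_0$ contains at least $s_0+k(j-1)$ vertices of $B$, and so has at least $j$ splitters, by the choice of $j$. By \ref{submod}, $M\cup N_0$ has at most $k$ splitters. It is not small, by the choice of $N$, so it equals $V(G)\setminus Y$. But then $\mu(Q)\le2$, a contradiction. Hence there is no such $M$, and \ref{rungs} gives the required model. This proves \ref{rooted}.~\bbox

\section{Self-minors}

We first need a labelled form of a theorem of Dushnik and Miller \cite{DM}.

\begin{thm}\label{shift}
Let $I$ be a countably infinite linear order, labelled from a wqo. Then there is an order-preserving injection of $I$ into itself that is not surjective, and maps each element to one with a label at least as large.
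\end{thm}
\Proof
Call two elements equivalent if only finitely many lie between them. Suppose some class is infinite. By symmetry we may assume that it includes a sequence $x_1<x_2<\cdots$ of consecutive elements. All but finitely many $x_i$ have a label that is at most the labels of infinitely many $x_j$, for otherwise there is a bad subsequence. Discarding an initial segment, we may assume that they all do. Map $x_1,x_2,\ldots$ one at a time into $\{x_2,x_3,\ldots\}$, and fix the rest of $I$.

So we may assume that all classes are finite, and therefore they are densely ordered. Regarded as finite labelled orders, they come from a wqo, by \ref{laver}. A wqo has no infinite strictly decreasing sequence of down-closed sets. So we can choose an open interval $J$ of classes such that the down-closed set generated by its members is minimal. Then every class in $J$ embeds in some class of every non-empty open subinterval of $J$. Enumerate the classes of $J$, and embed them one at a time, preserving their order, in a proper open subinterval of $J$. Fix the rest of $I$. This proves \ref{shift}.~\bbox

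\begin{thm}\label{structure}
Let $G$ be a countably infinite semi-complete digraph with no $K_\omega$ minor. Then, possibly after reversing all edges, there exists $Q\subseteq V(G)$ with finitely many splitters, such that $G|Q$ has a string with infinitely many links, all of them finite.
\end{thm}
\Proof
A {\it region} is an infinite set with finitely many splitters; for instance $V(G)$ is one. Deleting finitely many vertices from a region leaves a region, and the intersection of a region with a side of a cut is a region if it is infinite. A cut of $G$ {\it divides} a region $Q$ if both its sides contain infinitely many vertices of $Q$. Let $n(Q)$ be the least order of such a cut, or $\infty$ if there is none.

\step{1}{If $F$ is a finite set with $|F|<n(Q)$, and $A,A'\subseteq Q$ are infinite, then $G\setminus F$ has a path from $A$ to $A'$.}

Otherwise the set of vertices reachable from $A\setminus F$ in $G\setminus F$ is the left side of a cut with separator $F$ that divides $Q$. This proves (1).

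\step{2}{We may assume that $n(Q)=\infty$ for some region $Q$.}

Assume that every region can be divided. Suppose first that every region includes regions $Q$ with $n(Q)$ arbitrarily large. We construct the branch sets $S_1,S_2,\ldots$ of a $K_\omega$ minor. Suppose we have found finite sets $S_1,\ldots,S_j$, with union $F$, and a region disjoint from $F$ each of whose vertices has an in-neighbour and an out-neighbour in every $S_i$. Within it choose a region $Q$ with $n(Q)>|F|$. Dividing twice, we obtain disjoint regions $Q_1,Q_2,Q_3\subseteq Q$ such that all edges between them go from higher index to lower. By (1) there is a path from $Q_1$ to $Q_3$ in $G\setminus F$. Its vertex set $S_{j+1}$ is strongly-connected, and we can continue with the region $Q_2\setminus S_{j+1}$. This is a contradiction.

So there is a region on whose subregions $n(\cdot)$ is bounded. Choose a subregion $Q$ with $n=n(Q)$ maximum. Then $n(Q')=n$ for every region $Q'\subseteq Q$. If two cuts of order $n$ divide $Q$, then by \ref{cuts} their meet and join both divide $Q$, and hence both have order $n$.

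Let $\alpha$ have order $n$ and divide $Q$, and let $\beta$ be the join of $\alpha$ with a cut of order $n$ dividing $Q\cap R_\alpha$. Then $[\alpha,\beta]$ is infinite, and every cut between $\alpha$ and $\beta$ divides $Q$. So a maximal chain of cuts of order $n$ from $\alpha$ to $\beta$ is a string of $G$. Let $[\rho,\rho']$ be a link, with interior $M$. No vertex of $R_\rho$ is left of $Q$, and no vertex of $L_{\rho'}$ is right of $Q$, so $M\subseteq\ov Q$. If $M$ were infinite, some cut $\xi$ of order $n$ would divide the region $M\cap Q$, and $(\xi\vee\rho)\wedge\rho'$ would be a cut of order $n$ strictly between $\rho$ and $\rho'$. So all links are finite, and by \ref{links} there are infinitely many. Thus the theorem holds, with $V(G)$ as the required set. This proves (2).

\step{3}{We may assume that there is a region $Q$ such that every vertex of $G|Q$ has finite out-degree.}

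Let $n(Q)=\infty$, and let $O$ and $I$ be the sets of vertices of $G|Q$ with infinite out-degree and infinite in-degree respectively. If one of them is finite, we delete it from $Q$, and reverse all edges if necessary. Suppose both are infinite, and let $F$ be finite. By (1), in $G\setminus F$ all but finitely many vertices of $Q$ can reach $O\setminus F$, and each vertex of $O\setminus F$ can reach all but finitely many vertices of $Q$. The same holds for $I$ with directions reversed. So some strong component of $G\setminus F$ contains all but finitely many vertices of $Q$. We can therefore choose disjoint finite strongly-connected sets $S_1,S_2,\ldots$ in turn, such that $S_j$ contains some $u_j\in O$, some $v_j\in I$, and for each $i<j$ an out-neighbour of $u_i$ and an in-neighbour of $v_i$. These form a $K_\omega$ minor, a contradiction. This proves (3).

\medskip
From now on we work in $G|Q$, and consider only cuts with finite left side.

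\step{4}{For some $n$, there are cuts of order at most $n$ with arbitrarily large left sides.}

Suppose not. We find infinitely many disjoint one-way infinite paths, as in Halin's theorem \cite{Halin}. Call a finite set $X$ {\it free} if every cut $(L,W,R)$ with $X\subseteq L\cup W$ has order at least $|X|$. Let $X$ be free. The vertices that lie in the left side of some cut of order at most $|X|$ have bounded out-degree, and so there are only finitely many of them. Choose $x\notin X$ that is not one of them and has no in-neighbour among them. Then $X\cup\{x\}$ is free. For a cut showing otherwise would have $x$ in its separator, and moving $x$ to the right side would show that $X$ is not free.

So there are distinct $x_1,x_2,\ldots$ such that $\{x_1,\ldots,x_j\}$ is free for all $j$. By Menger's theorem, there are $j$ disjoint paths from $x_1,\ldots,x_j$ to the complement of any given finite set; and so we can choose them all of length at least $j$. Since out-degrees are finite, compactness gives disjoint infinite paths starting at $x_1,x_2,\ldots$. Each vertex of $Q$ has an edge from all but finitely many others, so the vertex sets of these paths form a $K_\omega$ minor, a contradiction. This proves (4).

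\medskip
Choose $n$ minimum in (4), and $m$ such that every cut of order less than $n$ has fewer than $m$ vertices in its left side. Let $\rho$ have order $n$, with $|L_\rho|\ge m+n$, and choose $\xi$ of order $n$ with $|L_\xi|>|L_\rho|+n$. Then $L_\xi$ meets $R_\rho$, so by \ref{cuts} the left side of $\rho\wedge\xi$ includes $L_\rho\setminus W_\xi$. Hence $|\rho\wedge\xi|\ge n$, and $\rho\vee\xi$ is a cut of order $n$ greater than $\rho$. Repeating this gives an infinite increasing chain of cuts of order $n$, with finite windows between them. Refining it to be maximal between consecutive terms gives the required string. This proves \ref{structure}.~\bbox

\noindent{\bf Proof of \ref{self}.\ \ }
Let $G$ be countably infinite and semi-complete. If $G$ has a $K_\omega$ minor, then all but one of its branch sets form a proper model of $G$. Otherwise, since reversing all edges preserves models, we may take $Q$ and a string as in \ref{structure}. Regard this as a string in $G|\ov Q$, with $Y=\partial Q$. It has countably many links, since at each link some vertex starts or ends. The links are finite and have boundedly many roots, so by \ref{rooted} their labels form a wqo. By \ref{shift} and \ref{string}, the span has a proper rooted model in itself.

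Let $N$ be the interior of the span. Every splitter of $N$ in $G$ is a root of the span, and the branch sets of the vertices of $N$ are subsets of $N$. So giving each remaining vertex $v$ of $G$ the branch set $\{v\}$ extends this to a proper model of $G$ in $G$. This proves \ref{self}.~\bbox

\section{Counter-examples}

We finish by showing that the hypotheses of \ref{self} and \ref{bqo} are needed. In an acyclic digraph every strongly-connected set is a singleton, so its minors are just its subdigraphs.

Dushnik and Miller \cite{DM} constructed an uncountable set $E$ of real numbers that is not order-isomorphic to a proper subset of itself. The corresponding transitive tournament is not a proper minor of itself, so \ref{self} requires countability. By symmetry we may assume that $E$ has an infinite increasing sequence $e_1<e_2<\cdots$. Let $E_i=\{e\in E:e\ge e_i\}$. An embedding of $E_i$ in $E_j$ with $i<j$ would extend, by the identity, to an embedding of $E$ in a proper subset of itself. So $E_1,E_2,\ldots$ give a bad sequence of tournaments with no $K_2$ minor, and the last hypothesis of \ref{bqo} cannot be omitted.

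Nor does \ref{self} extend to digraphs with stability number two. The following example is modelled on a finite antichain in \cite{KS}. Let $C=\{c_i:i\in\mathbb Z\}$ and $D=\{d_i:i\in\mathbb Z\}$, and let $G$ have vertex set $C\cup D$ and the following edges:
\begin{itemize}
\item $c_ic_j$ and $d_id_j$ for all $i<j$;
\item $c_id_{-i}$ and $c_id_{1-i}$ for all $i$.
\end{itemize}
Then $G$ is acyclic, so a model of $G$ in $G$ is an injection $f$ preserving edges. Each vertex has only two neighbours in the opposite set, and so each of $f(C),f(D)$ is included in $C$ or in $D$. They cannot lie in the same set, since as $i\to\infty$ the index of $f(c_i)$ would tend to $+\infty$ and that of $f(d_{-i})$ to $-\infty$, while $c_id_{-i}$ is an edge. No edge goes from $D$ to $C$, and hence $f(C)\subseteq C$ and $f(D)\subseteq D$. The edges between $C$ and $D$, with directions ignored, form a two-way infinite path through all the vertices. So $f$ maps this path into itself, and therefore onto itself. Thus $G$ is not a proper minor of itself.

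\end{document}
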